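\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\ev{\mathrm{ev}}
\def\wt{\widetilde}
\def\wh{\widehat}

\title{Irreducibility and monodromy \\ for rational curves through general points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H10. Secondary: 14J45, 14N10.}

\begin{document}

\begin{abstract}
For a class of rationally connected varieties with members in every dimension $n\geq 3$, we prove that rational curves of large degree through general points form an irreducible family whenever they move. When they are finite in number, we prove under conditions on parity and on the boundary that their monodromy group is the full symmetric group. The results apply to many Fano hypersurfaces and Grassmannians.
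\end{abstract}

\maketitle

\section{Introduction}

The solutions of an enumerative problem are permuted as its conditions vary, and the resulting monodromy group records the algebraic relations among them. The subject goes back to Jordan. Harris \cite{Har79} showed that the group is the full symmetric group for several classical problems, including lines on hypersurfaces other than the cubic surface, and Hashimoto and Kadets \cite{HK22} studied linear spaces on complete intersections. The survey \cite{SY21} gives further history.

A basic problem of this kind asks for the rational curves of a given degree through $m$ general points of a Fano variety. For general hypersurfaces of index at least $3$, the space of all rational curves of a given degree is irreducible by work of Riedl and Yang \cite{RY19}, following \cite{HRS04} and \cite{BK13}. This makes the monodromy transitive, a fact with arithmetic consequences \cite{HR19}. It does not determine the group, and it does not say whether the curves through fixed general points form an irreducible family when there are infinitely many.

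For one point, the latter question has been studied on Fano threefolds in \cite{BLRT22} and on del Pezzo manifolds in \cite{Kri26}. For several points, de Jong and Starr \cite{dJS06} treat complete intersections of very low degree, with curves of degree large compared to $m$, and Fanelli, Gruson and Perrin \cite{FGP19} treat the quintic del Pezzo threefold. The existence of the curves is a question about normal bundles; see \cite{She12}, \cite{CR19} and \cite{Ran24}. We are concerned with the case in which $m$ is as large as the dimension count allows. For hypersurfaces our result is the following.

\begin{theo}\label{theo:hyp}
Let $X\subset\bP^{n+1}$ be a general complex hypersurface of degree $d$ with $2\leq d\leq n-1$, and put $g=\gcd(d-3,n-1)$. Let $e$ be sufficiently large, let $m\geq 1$ be arbitrary, and put
\[
s=(n+2-d)e+n-3-(n-1)m.
\]
Let $F$ be the fiber of $\overline M_{0,m}(X,e)\to X^m$ over a general point.
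\begin{enumerate}
\item If $g\leq 2$ and $s>0$, then $F$ is nonempty and irreducible of dimension $s$.
\item If $g=1$ and $s=0$, then $F$ is a nonempty finite set of smooth rational curves, and its monodromy group is the full symmetric group.
\end{enumerate}
\end{theo}

Since $s\equiv-2 \pmod g$, the value $s=0$ occurs only if $g\leq2$. We do not determine the monodromy when $g=2$, we do not treat $g>2$, and we give no explicit bound on $e$.

The theorem is a special case of a statement about an arbitrary smooth projective variety $X$ of dimension $n\geq3$. By a \emph{family} we mean an irreducible component $M$ of $\overline M_{0,0}(X)$ whose general member is a very free rational curve. Let $M^{(m)}$ be the component of $\overline M_{0,m}(X)$ above $M$, let $\ev_m:M^{(m)}\to X^m$ be the evaluation map, and put
\[
s_M(m)=\dim M-(n-1)m .
\]
We call $M$ \emph{good} if $\ev_1$ has irreducible general fiber and the curves of $M$ have positive degree on every nonzero effective divisor. We call it \emph{perfect} if the normal bundle of its general member is $\cO(a)^{\oplus n-1}$ for some $a$. Gluing and smoothing defines a sum $M'+M''$ of good families (Lemma~\ref{lemm:glue}).

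\begin{theo}\label{theo:main}
Let $M_0$ and $P$ be good families on a smooth complex projective variety $X$ of dimension $n\geq3$, with $P$ perfect. For all sufficiently large $k$, the family $M=M_0+kP$ has the following properties for every $m\geq1$.
\begin{enumerate}
\item If $s_M(m)>0$, then $\ev_m$ is dominant with irreducible general fiber.
\item If $s_M(m)=0$, then $\ev_m$ is dominant and generically finite. Its monodromy group is the full symmetric group provided that
\begin{enumerate}
\item $n$ is even, or $M_0$ is a sum of two good families one of which has odd anticanonical degree; and
\item the general member of every boundary divisor of $M$ is a union of two free curves.
\end{enumerate}
\end{enumerate}
\end{theo}

In both parts the aim is to show that $\ev_m$ does not factor nontrivially through a finite cover of $X^m$. We degenerate to unions of two curves, one of which has bounded degree and carries only a few of the points. A branch divisor of the cover is then preserved when one of these points slides along the small curve. Different choices of the few points give so many sliding directions that the branch divisor can involve only one point, and this case is easily excluded. For part (2) we also need a transposition. The difficulty is to show that only one curve ramifies over a general point of a suitable branch divisor. We do this by lifting the curves to the projectivized cotangent bundle and applying the classification of varieties of small degree.

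Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:slide} contains the sliding argument. The two parts of Theorem~\ref{theo:main} are proved in Sections~\ref{sec:irr} and~\ref{sec:mon}. Section~\ref{sec:app} deduces Theorem~\ref{theo:hyp} and gives further examples.

\medskip

\noindent
{\bf Notation}: We work over $\bC$, and varieties are irreducible. For a family $M$ we write $\deg M$ for the anticanonical degree, so that $\dim M=\deg M+n-3$. The dense open subset $M_\circ\subset M$ consists of embedded smooth curves $C$ for which $N_C$ and $T_X|_C$ have the generic splitting types, and $M_\circ^{(m)}$ parametrizes these curves with $m$ distinct points. For $J\subset\{1,\dots,m\}$ we write $x_J\in X^J$ for the projection of $x\in X^m$, and we view $T_{x_a}X$ as a subspace of $T_xX^m$. The bundle of tangent lines is $\bP(T_X)$. Generic points are complex points, generic over a countable algebraically closed field $k_0$ over which the data are defined, or over a specified extension of it.

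\section{Preliminaries}
\label{sec:prelim}

We use the deformation theory of rational curves as in \cite[II.3 and II.7]{Kol96}. Let $M$ be a family and $N$ the normal bundle of a member of $M_\circ$. Then $s_M(m)=\chi(N(-m))$, and the differential of $\ev_m$ on $M_\circ^{(m)}$ has cokernel $H^1(N(-m))$. The image of $\ev_m$ therefore has codimension
\[
c_M(m):=h^1(N(-m)).
\]
We call $M$ \emph{balanced} if the degrees of the summands of $N$ differ by at most $1$. Equivalently, $c_M(m)=\max(0,-s_M(m))$ for all $m$. Since $N$ is ample, the tangent map $M_\circ^{(1)}\to\bP(T_X)$ is smooth. The variety $X$ is rationally connected, hence simply connected.

A \emph{cover} of a variety $Y$ is a finite surjective morphism $W\to Y$ from a normal variety. If $Z$ is normal and $Z\to Y$ is a morphism, then every rational lift $Z\dashrightarrow W$ is a morphism. This has the following consequence, used in \cite{dJS06}.

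\begin{lemm}\label{lemm:djs}
Let $V\to Y$ be a morphism of varieties and $Z\subset V$ a subvariety meeting the smooth locus. If $Z\to Y$ is dominant with irreducible general fiber, then so is $V\to Y$.
\end{lemm}

\begin{proof}
The algebraic closure of $\bC(Y)$ in $\bC(V)$ lies in the normal local ring $\cO_{V,Z}$, so it embeds in $\bC(Z)$.
\end{proof}

\begin{lemm}\label{lemm:glue}
Let $M'$ and $M''$ be good families. The stable maps obtained by gluing a member of $M'_\circ$ to a member of $M''_\circ$ at one point lie in a unique family $M'+M''$. This family is good, and the operation is commutative and associative.
\end{lemm}

\begin{proof}
The fiber product $M_\circ'^{(1)}\times_XM_\circ''^{(1)}$ is smooth over $X$ with irreducible general fiber, so it is irreducible. Its members are unobstructed and smooth to very free curves, which defines $M'+M''$. Lemma~\ref{lemm:djs}, applied to the unions with a marked point on the first component, shows that $M'+M''$ is good. A general chain of three curves is unobstructed and either node can be smoothed first, which gives associativity.
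\end{proof}

The next lemma is the normal subgroup argument familiar from Lefschetz theorems for families of curves; compare \cite{Kol15}.

\begin{lemm}\label{lemm:normal}
Let $\cE\to S$ and $\cE\to Y$ be dominant morphisms of varieties with irreducible general fibers. Let $W\to Y$ be a cover with monodromy group $G$. Then the monodromy of $W$ along a general fiber of $\cE\to S$ is a normal subgroup of $G$.
\end{lemm}

\begin{proof}
Let $L$ be the Galois closure of $\bC(W)/\bC(Y)$. Then $L\otimes_{\bC(Y)}\bC(\cE)$ is a field with Galois group $G$ over $\bC(\cE)$. The algebraic closure of $\bC(S)$ in this field is $G$-stable, and the subgroup in question is the kernel of the action of $G$ on it.
\end{proof}

We will also use two classification results.

\begin{theo}[\cite{Hart69}]\label{theo:hart}
Let $B$ be a smooth curve of genus $p$ on a smooth projective surface, with $B^2>4p+5$. Then there is a birational map to a geometrically ruled surface which is an isomorphism near $B$ and takes $B$ to a section.
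\end{theo}

\begin{theo}[\cite{Hor10}]\label{theo:hor}
Let $H$ be a big and nef divisor on a smooth projective variety $S$ of dimension $\delta\geq2$, with $K_S+(\delta-1)H$ not pseudo-effective. Then $(S,H)$ is birationally equivalent, as a polarized variety, to a linear space, a quadric, a generalized cone over the Veronese surface, or a $\bP^{\delta-1}$-bundle over a curve with its tautological class. In particular the last case holds if $H^\delta>4$.
\end{theo}

\section{Sliding marked points}
\label{sec:slide}

In this section $A$ is a family for which $\ev_j$ is dominant, where $j\geq2$.

\begin{defi}
Let $B\subset X^m$ be a subvariety dominating $X^J$, where $|J|=j$, and let $a\in J$. We say that $B$ \emph{slides along $A$ at $(a,J)$} if $B\times_{X^J}A^{(j)}$ has a component, dominating both factors, at whose general point $(x,\Gamma)$ we have $T_{x_a}\Gamma\subset T_xB$.
\end{defi}

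\begin{lemm}\label{lemm:slide}
Let $J_1,\dots,J_n$ be sets of $j$ indices, any two of which meet exactly in $\{a\}$. Suppose that $B$ dominates $X^{J_1\cup\dots\cup J_n}$ and slides along $A$ at every $(a,J_t)$. Then $T_{x_a}X\subset T_xB$ for general $x\in B$.
\end{lemm}

\begin{proof}
Let $x\in B$ be generic. Choose $\Gamma_1,\dots,\Gamma_n$ generic in the fibers over $x$ of the given components, independently of one another. Each $\Gamma_t$ is then generic in a component of $\ev_j^{-1}(x_{J_t})$. The tuples $x_{J_t}$ are generic and algebraically independent over $k_0(x_a)$. Hence the $(\Gamma_t,x_{J_t})$ are generic points of $A^{(j)}$, algebraically independent over $k_0(x_a)$. As the tangent map is dominant, the lines $T_{x_a}\Gamma_t$ are $n$ independent generic lines in $T_{x_a}X$, and they span it.
\end{proof}

\begin{prop}\label{prop:crit}
Let $M$ be a good family for which $\ev_m$ is dominant, where $m\geq n(j-1)+2$. Let $W\to X^m$ be a cover through which $\ev_m$ factors rationally. Suppose that every component $B$ of its branch divisor slides along $A$ at every $(a,J)$ such that $B$ dominates $X^J$. Then $W=X^m$.
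\end{prop}

\begin{proof}
Say that $B$ \emph{involves} an index $b$ if it is not pulled back from the product of the other $m-1$ factors. In that case it dominates this product. If $B$ involves two indices $a\neq b$, choose $J_1,\dots,J_n$ avoiding $b$. Lemma~\ref{lemm:slide} then shows that $B$ does not involve $a$, a contradiction. So each $B$ is pulled back from a single factor. By purity $W$ is \'etale over $U^m$ for a dense open $U\subset X$. Over $U^m$ it is therefore dominated by $Y^m$, where $Y\to U$ is a connected finite \'etale Galois cover with some group $G$.

Let $C\in M$ be general. By Lemma~\ref{lemm:normal} the monodromy $G_C$ of $Y$ along $C$ is normal in $G$. Since $M$ is good and $C$ is free, $C$ meets every divisor in $X\setminus U$ transversally at general points. Thus $G_C$ contains all inertia subgroups, and $G_C=G$ because $X$ is simply connected. It follows that the preimage of $(C\cap U)^m$ in $W$ is connected. But the map $M^{(m)}\dashrightarrow W$ gives a section over $(C\cap U)^m$, so $W\to X^m$ has degree $1$.
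\end{proof}

\section{Families of positive dimension}
\label{sec:irr}

From now on $P$ is a good perfect family, with normal bundle $\cO(j-1)^{\oplus n-1}$ and $j\geq2$. The map $P^{(j)}\to X^j$ is dominant and generically finite, and $\deg P=(n-1)(j-1)+2$. For any good family $M$ this gives
\begin{equation}\label{eq:s}
s_{M+P}(m+j-1)=s_M(m)+2.
\end{equation}
Given a partition of the indices into sets $I$ and $J$ of sizes $i$ and $j$, let $Z_J\subset(M+P)^{(i+j)}$ be the irreducible locus of unions $C\cup\Gamma$ in which $C\in M_\circ$ carries $x_I$ and $\Gamma\in P_\circ$ carries $x_J$.

\begin{lemm}\label{lemm:codim}
The image of $Z_J$ in $X^{i+j}$ has codimension $\max(0,c_M(i+1)-1)$.
\end{lemm}

\begin{proof}
General points $x_J$ determine $\Gamma$ up to finitely many choices, so we may fix a general $\Gamma$. Let $y$ be the node and put $N'=\ker(N_C\to N_{C,y}/T_y\Gamma)$. The curves $C$ meeting $\Gamma$ have tangent space $H^0(N')$, and $H^1(N')=0$. So the codimension is $h^1(N'(-i))$. Consider
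\[
0\to N_C(-i-1)\to N'(-i)\to T_y\Gamma\to0 .
\]
If $h^1(N_C(-i-1))>0$, then $N_C(-i)$ is not globally generated at $y$. Since $T_y\Gamma$ is a general line, the connecting map is then nonzero.
\end{proof}

\begin{prop}\label{prop:bal}
If $M_0$ is good, then $M_0+kP$ is balanced for $k\gg0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:codim}, if $\ev_m$ is dominant for $M$, then $\ev_{m+j-1}$ is dominant for $M+P$. We may therefore assume that $\ev_{n(j-1)+1}$ is dominant for all the families $M=M_0+kP$. We claim that
\begin{equation}\label{eq:c}
c_{M+P}(m+j-1)\leq\max(0,c_M(m)-2)\qquad(m\geq1).
\end{equation}
If not, Lemma~\ref{lemm:codim} shows that the image $B$ of $(M+P)^{(m+j-1)}$ is a proper subvariety in which the image of every $Z_J$ is dense. Then $B$ slides along $P$ at every $(a,J)$. By Lemma~\ref{lemm:slide} its tangent space contains every $T_{x_a}X$, which is absurd.

Choose $m_1$ such that $c_{M_0}(m)=-s_{M_0}(m)$ for $m\geq m_1$. Let $2k\geq c_{M_0}(m_1)$ and $M=M_0+kP$. By \eqref{eq:s} and \eqref{eq:c}, we have $c_M(m)=\max(0,-s_M(m))$ for all $m\geq m_1+k(j-1)$, and this number is zero for the first such $m$. It is then zero for all smaller $m$ as well.
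\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(1)]
The assertion for $m$ implies the assertion for all smaller values, so let $m$ be maximal with $s_M(m)>0$. For $k$ large we have $m\geq n(j-1)+2$ and $M=M'+P$ with $M'$ balanced. Put $i=m-j$. Then $c_{M'}(i+1)\leq1$ by \eqref{eq:s}, so every $Z_J$ dominates $X^m$.

Let $W$ be the normalization of $X^m$ in the algebraic closure of $\bC(X^m)$ in $\bC(M^{(m)})$. We verify the hypothesis of Proposition~\ref{prop:crit} with $A=P$. Fix $J$. Let $Z'$ be the normalization of the closure in $M'^{(i+1)}\times P_\circ$ of the locus of $(C,x_I,y,\Gamma)$ with $(C,x_I,y)\in M_\circ'^{(i+1)}$ and $y\in\Gamma$. Let $Z\to Z'$ be the bundle with fiber $\Gamma^J$. Then $Z$ is normal and birational to $Z_J$. The map $Z\to X^m$ is proper over $X^I\times U$ for some dense open $U\subset X^J$. Since $Z_J$ meets the smooth locus of $M^{(m)}$, this map lifts to a morphism $Z\to W$, which is surjective over $X^I\times U$.

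Let $R\subset W$ be a ramification divisor whose image $B$ dominates $X^J$. Let $\rho\in R$ be a generic point, with image $x\in B$. The image of $T_\rho W$ in $T_xX^m$ is $T_xB$. Choose $z\in Z$ over $\rho$, with corresponding curve $\Gamma$. For $a\in J$, moving $x_a$ along $\Gamma$ defines a morphism $\Gamma\to Z\to W$ through $\rho$, so $T_{x_a}\Gamma\subset T_xB$. Thus $B$ slides along $P$ at $(a,J)$, and $W=X^m$.
\end{proof}

\section{The monodromy group}
\label{sec:mon}

We turn to Theorem~\ref{theo:main}(2). Let $s_M(m)=0$. By Proposition~\ref{prop:bal} the family $M$ is perfect, and $\ev=\ev_m$ is \'etale on $M_\circ^{(m)}$. Assume (a) and (b). We will show that the monodromy group contains a transposition and is primitive. Such a group is the full symmetric group.

\subsection{A boundary divisor}

For $b\equiv1\pmod{n-1}$ large, $bP$ is perfect by Proposition~\ref{prop:bal}. Replacing $P$ by $bP$ and treating the residues of $k$ modulo $b$ separately, we may assume $j\geq3$. Recall that $\deg P\equiv2\pmod{n-1}$. By (a), after replacing $M_0$ by $M_0+aP$ for a suitable large $a$, we can write
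\[
M=A+Q,\qquad Q=Q_0+kP,\qquad \deg A\equiv1\pmod{n-1},
\]
where $A$ and $Q_0$ are good and independent of $k$. We may also assume that $A$ and $Q$ are balanced and satisfy Theorem~\ref{theo:main}(1). For $C\in A_\circ$ and $\Gamma\in Q_\circ$, a degree count gives
\[
N_C=\cO(i)^{\oplus n-2}\oplus\cO(i-1),\qquad N_\Gamma=\cO(l-1)^{\oplus n-2}\oplus\cO(l-2),\qquad i+l=m .
\]
Here $i\geq3$ is fixed, and as $k\to\infty$
\begin{equation}\label{eq:m}
m=k\Big(j-1+\frac2{n-1}\Big)+O(1).
\end{equation}
Let $\xi:T_X|_C\to\cO(i-1)$ and $\eta:T_X|_\Gamma\to\cO(l-2)$ be the quotients given by the lowest summands.

Fix a partition of the indices with $|I|=i$ and $|J|=l$. Let $\Delta\subset M^{(m)}$ parametrize $C\in A_\circ$ and $\Gamma\in Q_\circ$ glued at one point $y$, with distinct points $x_I$ on $C\setminus y$ and distinct points $x_J$ on $\Gamma\setminus y$. The images of the two curves are allowed to meet elsewhere. Thus $\Delta$ is an irreducible, locally closed, smooth divisor in the smooth locus of $M^{(m)}$. Write $v=T_yC$ and $w=T_y\Gamma$, and let
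\[
\epsilon:\Delta\to\Theta:=X^I\times Q_\circ^{(l)}
\]
be the map remembering $(x_I,\Gamma,x_J)$. The deformations of $C$ through $x_I$ sweep out a smooth hypersurface germ $V$ at $y$, with $T_yV=\ker\xi_y$. The fiber of $\epsilon$ is locally the scheme $V\cap\Gamma$.

\begin{lemm}\label{lemm:order}
Let $z\in\Delta$ satisfy $\eta(v)\neq0$. Then the scheme-theoretic fibers of $\ev$ and $\epsilon$ through $z$ agree near $z$. In particular $\ev$ is \'etale at $z$ if also $\xi(w)\neq0$, and so at a general point of $\Delta$.
\end{lemm}

\begin{proof}
The map $Q_\circ^{(l)}\to X^J$ is an immersion of codimension one. Let $\phi$ be an equation of the image of a neighborhood of $(\Gamma,x_J)$. A tangent vector $(u_a)_{a\in J}$ is killed by $d\phi$ exactly when the $\eta(u_a)$ are the values of a section of $\cO(l-2)$. It suffices to show that $\phi\circ\ev$, which vanishes on $\Delta$, has nonzero differential at $z$.

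A first order deformation smoothing the node restricts on $\Gamma$ to a section $\nu$ of $N_\Gamma(y)$ with a pole in the direction $v$; see \cite[Section 2]{GHS03}. So $\eta(\nu)\in H^0(\cO(l-2)(y))$ has a pole at $y$. If it agreed on $x_J$ with a section of $\cO(l-2)$, the difference would be a nonzero section of a line bundle of degree $l-1$ with $l$ zeros. This is impossible.
\end{proof}

\begin{lemm}\label{lemm:fold}
For $k\gg0$ there is an embedded nodal curve $z_0\in\Delta$ such that $\eta(v)\neq0$ and $\Gamma$ is simply tangent to $V$ at $y$.
\end{lemm}

\begin{proof}
It is enough to find a point with $\xi(w)=0$ and $\eta(v)\neq0$. A general deformation of $\Gamma$ fixing $(y,w)$ is then simply tangent to $V$ and meets $C$ only at $y$.

Let $\mathcal I\subset\bP(T_X)\times_X\bP(T_X)$ be the closure of the set of $(y,v,w)$ such that $v=T_yC$ and $\xi(w)=0$ for some $C\in A_\circ$. It is irreducible, contains the diagonal, and has codimension at most one. Its fiber over a general $(y,w)$ thus has dimension at least $n-2$. If the desired point does not exist, this fiber is the hyperplane $\bP(\ker\eta_y)$ for a general $\Gamma$ tangent to $w$. So $\eta_y$ is a rational function of $(y,w)$ which depends only on $A$.

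This function is given by a section of $(\Omega_X\otimes L)\otimes\cO(q)$ on $\bP(T_X)$ with no divisorial zeros. Here $L$ is a line bundle on $X$ and $\cO(-1)$ is the tautological line bundle. We have $q\geq1$, since a nonzero covector cannot kill every $w$. Along a general member of $P$ the section gives a nonzero map from the normal bundle to $\cO(L\cdot P-2q)$. Hence $L\cdot P\geq j+1$. The tangent lift of a general member of $Q$ avoids the zeros of the section, so
\[
l-2=L\cdot Q-2q\geq k(j+1)+O(1).
\]
As $L$ and $q$ do not depend on $k$, this contradicts \eqref{eq:m} for large $k$.
\end{proof}

\subsection{A transposition}

By the last two lemmas $\ev$ has local degree $2$ at $z_0$, so it is a simple fold there. Let $D\neq\overline\Delta$ be the ramification divisor through $z_0$, and let $B_0\subset X^m$ be its image. A general point of $D$ is a pointed smooth embedded curve $E$ with $h^0(N_E(-m))=h^1(N_E(-m))=1$, that is,
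\[
N_E=\cO(m)\oplus\cO(m-1)^{\oplus n-3}\oplus\cO(m-2).
\]
This condition does not involve the marked points, so $D$ is generically the preimage of a divisor $D_0\subset M$.

When a nodal union of two rational curves is smoothed, the largest degree of a summand of $T_X$ is at most the sum of the largest degrees on the two components. Since $j\geq3$, the largest degree on a general member of $P$ is at most $j-1$. Consequently
\begin{equation}\label{eq:T}
\text{every line subbundle of $T_X|_E$ has degree at most $k(j-1)+O(1)$.}
\end{equation}

In the next lemma, $O(1)$ denotes a quantity bounded in terms of $n$. The volume estimate in its proof is the standard one for varieties covered by curves through many points; compare \cite{PR13}.

\begin{lemm}\label{lemm:scroll}
Let $S$ be a smooth projective variety of dimension $2\leq\delta\leq2n$. Let $E\subset S$ be a smooth rational curve such that all summands of $N=N_{E/S}$ have degree at least $b:=m-2n-1$. Suppose that a morphism $\psi:S\to\bP^{m-2}$ embeds $E$ as a rational normal curve. If $m$ is large in terms of $n$, then $T_S|_E$ has a line subbundle of degree at least $m-O(1)$.
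\end{lemm}

\begin{proof}
Suppose first that $\psi$ is not generically finite. The kernel of $d\psi$ on $T_S|_E$ has rank $\rho\geq1$. It is isomorphic to the kernel of the map from $N$ to the normal bundle $\cO(m)^{\oplus m-3}$ of $\psi(E)$. Its degree is therefore at least $(\delta-1)b-(\delta-1-\rho)m=\rho m-O(1)$, and we are done.

Now suppose that $H=\psi^*\cO(1)$ is big. Filtering sections by their order of vanishing along $E$ gives
\[
h^0(S,tH)\leq\sum_{u\geq0}h^0\big(E,\mathrm{Sym}^uN^\vee\otimes\cO(t(m-2))\big).
\]
Letting $t\to\infty$, and using that $\psi(S)$ is nondegenerate for the lower bound, we obtain
\[
m-\delta-1\leq H^\delta\leq\frac{(m-2)^\delta}{b^{\delta-1}}=m+O(1).
\]
Cut by general hyperplanes to get a smooth curve $S_1$ on a smooth surface $S_2$. We have $h^0(S_1,H)\geq m-\delta$, so $H|_{S_1}$ is nonspecial by Clifford's theorem. Hence $S_1$ has genus $O(1)$. By Theorem~\ref{theo:hart}, $S_2$ is covered by rational curves $f$ with $H\cdot f=1$. These curves cover $S$ as $S_2$ varies, and
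\[
(K_S+(\delta-1)H)\cdot f=(K_{S_2}+S_1)\cdot f<0 .
\]
By Theorem~\ref{theo:hor}, $(S,H)$ is birationally a projective bundle over a curve. The base is $\bP^1$, as $S$ is rationally connected.

Let $E'$ be a general deformation of $E$, and let $e'\geq1$ be its degree over the base. The bundle has anticanonical class $\delta H-(H^\delta-2)F$, where $F$ is a fiber. As $E'$ avoids any given subset of codimension two in $S$, we get
\[
(\delta-1)b+2\leq-K_S\cdot E'\leq\delta(m-2)-(H^\delta-2)e' .
\]
This forces $e'=1$. The projection to the base then splits $T_{E'}\to T_S|_{E'}$, so $T_S|_{E'}$ has a summand of degree at least $b$. The same holds on $E$ by semicontinuity.
\end{proof}

Let $\cH$ be the variety of hyperplanes in the tangent spaces of $X$. It carries the tautological quotient line bundle $\ell$ and the $\ell$-valued contact form $\theta$. The quotient $N_E\to\cO(m-2)$ lifts a general $E\in D_0$ to a curve $\wt E\subset\cH$ with $\ell|_{\wt E}=\cO(m-2)$ and $\theta|_{\wt E}=0$. Let $\wt B_0\subset\cH^m$ be the closure of the union of the $\wt E^m$. Its general point $(h_1,\dots,h_m)$ is recovered from its image $x\in B_0$ by
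\begin{equation}\label{eq:h}
h_a=T_xB_0\cap T_{x_a}X ,
\end{equation}
because $T_xB_0$ is the image of the differential of $\ev$.

\begin{lemm}\label{lemm:fiber}
For $k\gg0$, the fiber of the projection $\wt B_0\to\cH^{m-1}$ through a general point has dimension one.
\end{lemm}

\begin{proof}
Suppose not. We first construct a subvariety of $\cH$ in which $\wt E$ moves a great deal, by the usual argument with exchangeable sequences of generic points. Let $E\in D_0$ be generic, and let $h_1,h_2,\dots$ be independent generic points of $\wt E$. For a finite set $K$ of indices, let $\Sigma_K$ be the smallest subvariety of $\cH$ containing $\wt E$ and defined over $\overline{k_0(h_K)}$. Its dimension depends only on $|K|$ and does not increase with $|K|$. It is at most $2n-1$, and by assumption it is at least $2$ when $|K|=m-1$. So for some $r$ with $m-2n\leq r<m$ it takes the same value $\delta\geq2$ for $|K|=r-1$ and $|K|=r$.

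Exchanging one index at a time, we see that all these $\Sigma_K$ are one variety $\Sigma$. Let $k_1$ be the algebraic closure of its field of definition over $k_0$. Then $k_1\subset\overline{k_0(h_K)}$ whenever $|K|=r-1$. Using two disjoint sets $K$ gives $k_1\subset\overline{k_0(E)}$. Moreover $h_1,\dots,h_r$ are independent generic points of $\Sigma$ over $k_1$. Let $S\to\Sigma$ be a resolution defined over $k_1$. The curve $E$ lifts to $S$ and moves in a family through $r$ general points. Hence all summands of $N_{E/S}$ have degree at least $r-1$.

Next we show that $\theta$ vanishes on $S$. The variety $\Sigma$ is swept out by lifts of members of $D_0$ passing through $h_1,\dots,h_{r-1}$. On a one-parameter family of such lifts, $\theta$ pulls back to $u\,dt$, where $u$ is a section of $\cO(m-2)$ on each fiber. Along each of the $r-1$ contracted sections, both $\theta$ and $d\theta$ are killed by the tangent vector of the section. So $u$ has $r-1$ double zeros. Since $2(r-1)>m-2$, we get $u=0$.

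Because $k_1\subset\overline{k_0(E)}$, the maps $E\to S\to\cH$ spread out over an \'etale neighborhood of $E$ in $D_0$. As $\theta$ vanishes on the fibers, contraction with $\theta$ defines a map $T_ED_0\to H^0(S,\ell)$. Its restriction to $E$ is the composite
\[
T_ED_0\subset H^0(N_E)\to H^0(\cO(m-2)).
\]
This composite is surjective. Indeed the second map is surjective and kills the nonzero section of $N_E$ vanishing at the $m$ marked points, and this section is transverse to $D_0$ because $\ev$ is a fold. We obtain a linear system on $S$ restricting isomorphically to $|\cO_E(m-2)|$. After resolving its base locus, which is disjoint from $E$, Lemma~\ref{lemm:scroll} gives a line subbundle $\mathcal L\subset T_S|_E$ of degree at least $m-O(1)$.

By \eqref{eq:m} and \eqref{eq:T}, the map $\mathcal L\to T_X|_E$ is zero. So $\mathcal L$ injects into the vertical tangent bundle $\mathcal{H}om(\ker(T_X\to\ell),\ell)$ of $\cH$ along $\wt E$. Since $d\theta$ vanishes on $S$, these homomorphisms kill $T_E$. Thus $\mathcal L$ injects into
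\[
\mathcal{H}om\big(\cO(m)\oplus\cO(m-1)^{\oplus n-3},\cO(m-2)\big),
\]
all of whose summands are negative. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:trans}
The monodromy of $\ev$ around $B_0$ is a transposition.
\end{prop}

\begin{proof}
Let $(E,x)\in D$ be general. The fiber of $\ev$ over $x$ is finite, and we show that $\ev$ is \'etale at its other points, working with moduli stacks. Any point $z=(f:E'\to X,\,p_1,\dots,p_m)$ of the fiber is general on a divisor $D'$ dominating $B_0$. If $D'$ dominates $M$, then $z\in M_\circ^{(m)}$ and $\ev$ is \'etale at $z$.

Otherwise $D'$ is a component of the preimage of a divisor in $M$, and the $p_a$ are general points of their components. The components of $E'$ are free: by (b) if $E'$ is reducible, and because $E'$ contains a general point of $X$ if it is irreducible. So $z$ is unobstructed. Suppose that $\ev$ is not \'etale at $z$. Then its differential has image exactly $T_xB_0$.

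Let $\cN$ be the normal complex of $f$, whose $H^0$ is the space of first order deformations; it is a vector bundle near the $p_a$. By \eqref{eq:h}, the hyperplane $h_a$ is the preimage in $T_{x_a}X$ of the image of
\[
H^0\Big(E',\cN\big(-\sum_{b\neq a}p_b\big)\Big)\to\cN_{p_a}.
\]
Moving $p_m$ along its component keeps us in $D'$. It does not change the isomorphism class of $\cO(-\sum_{b\neq a}p_b)$, since $E'$ has genus zero. Hence it leaves $h_1,\dots,h_{m-1}$ unchanged and traces a curve in a fiber of $\wt B_0\to\cH^{m-1}$. By Lemma~\ref{lemm:fiber} and generic smoothness, this fiber is locally $\wt E$. So $f(E')$ contains $E$, and comparing degrees gives $z=(E,x)$.
\end{proof}

\subsection{Primitivity}

The next proposition completes the proof of Theorem~\ref{theo:main}.

\begin{prop}
Let $W\to X^m$ be a cover such that $\ev$ factors through a map $\pi:M^{(m)}\dashrightarrow W$ of degree at least $2$. Then $W=X^m$.
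\end{prop}

\begin{proof}
\emph{Step 1: $\pi|_\Delta$ factors rationally through $\epsilon$.} A transposition preserving a partition into blocks of size at least $2$ exchanges two elements of one block. By Proposition~\ref{prop:trans}, $\pi$ is therefore invariant under the local involution of the fold at $z_0$. On $\Delta$ this involution exchanges the two nearby points of $V\cap\Gamma$.

Let $\Pi\subset\Delta\times_\Theta\Delta$ be the locus of pairs with distinct nodes $y_1\neq y_2$. It is irreducible. Indeed, $A_\circ^{(i+1)}\times_{X^I}A_\circ^{(i+1)}$ is irreducible by Theorem~\ref{theo:main}(1), since $s_A(i)=n-2>0$. It dominates $X^2$ through $(y_1,y_2)$, and $Q_\circ^{(2)}\to X^2$ is smooth with irreducible general fiber. The two morphisms $\Pi\to W$ agree on an analytic open set near $(z_0,z_0)$, so they agree everywhere. A general fiber of $\epsilon$ contains two points with distinct nodes, so $\pi$ is constant on it.

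\emph{Step 2: lifting curves of $A$.} Fix $a\in I$. Over the locus where the $x_b$ with $b\in I\setminus a$ are distinct, blow up $X^m$ along the loci $x_a=x_b$, and call the result $\wh Y$. Define $\wh\Theta$ in the same way, and let $\wh W$ be the normalization of $\wh Y$ in $\bC(W)$. Step 1 gives a morphism $\sigma:\wh\Theta\to\wh W$ over $\wh Y$. Take a general point $(C\cup\Gamma,x)$ of $\Delta$ and move $x_a$ along the whole of $C$. This traces a curve $\lambda\cong\bP^1$ in $\wh\Theta$, which embeds in $\wh Y$. We claim that $\wh W\to\wh Y$ is \'etale along $\sigma(\lambda)$.

It suffices to find, above each point of $\lambda$, a point of the closure of $\Delta$ at which $M^{(m)}\to\wh Y$ is a local isomorphism. For $x_a\neq y$ we use $C\cup\Gamma$ itself. Since $\xi(w)\neq0$, the bundle $N'=\ker(N_C\to N_{C,y}/w)$ is $\cO(i-1)^{\oplus n-1}$. Hence $N'(-\sum_{b\in I\setminus a}x_b)$ is trivial. Away from $y$ it is the normal bundle of $C$ in the blow-up of $X$ at these $x_b$. So the boundary divisor is \'etale over $\wh\Theta$, also where $x_a$ meets some $x_b$. The proof of Lemma~\ref{lemm:order}, which does not involve $x_I$, now gives the local isomorphism.

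The remaining point $x_a=y$ of $\lambda$ is general in the irreducible locus $\{x_a\in\Gamma\}\subset\Theta$. By openness we need only one point of $\Delta$ over this locus with $\xi(w)\neq0$ and $\eta(v)\neq0$. Take general members of $A$ and $Q$ through two general points $y_1,y_2$, glue them at $y_2$, and put $x_a=y_1$. The tangent line of each curve at $y_2$ is general with respect to the other curve, so both conditions hold. This proves the claim.

It follows that $\wh W\to\wh Y$ has a section on an analytic neighborhood of $\lambda$. In particular, all nearby curves lift.

\emph{Step 3: sliding.} Put $\cE=A_\circ^{(i)}\times X^J$, and let $\cE\to S=A_\circ^{(i-1)}\times X^J$ forget $x_a$. The map $\cE\to X^m$ is smooth with irreducible general fiber. By Lemma~\ref{lemm:normal}, the monodromy of $W$ along a general fiber of $\cE\to S$ is a normal subgroup of a transitive group. It has a fixed point by Step 2, so it is trivial.

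Let $B$ be a component of the branch divisor of $W$ which dominates $X^I$. Its preimage $B\times_{X^I}A_\circ^{(i)}$ in $\cE$ is a nonempty reduced divisor. No component of it dominates $S$. Otherwise a general fiber of $\cE\to S$ would meet $B$ transversally at a general point and would have nontrivial monodromy. Every component is thus a union of fibers, which means that $B$ slides along $A$ at $(a,I)$. The choice of $(a,I)$ was arbitrary, and $m\geq n(i-1)+2$ for large $k$. Proposition~\ref{prop:crit} gives $W=X^m$.
\end{proof}

\section{Applications}
\label{sec:app}

\subsection{Hypersurfaces}

We use the following results.

\begin{theo}\label{theo:known}
Let $X\subset\bP^{n+1}$ be a general hypersurface of degree $2\leq d\leq n-1$.
\begin{enumerate}
\item {\rm(\cite{RY19}; \cite{KP01} for quadrics.)} For every $e\geq1$, the space $\mathcal M_e=\overline M_{0,0}(X,e)$ is irreducible of the expected dimension, and $\overline M_{0,1}(X,e)\to X$ is flat.
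\item {\rm(\cite{CR19}.)} If $d\geq3$, then for every $e\leq n+1$ there is a smooth rational curve of degree $e$ on $X$ with balanced normal bundle.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:hyp}]
Let $\iota=n+2-d\geq3$ be the index, so that $g=\gcd(\iota,n-1)$. Since $g\leq2$, there is $1\leq e_0\leq n-1$ with $\iota e_0\equiv2\pmod{n-1}$. For $d\geq3$, Theorem~\ref{theo:known} shows that $P=\mathcal M_{e_0}$ is a perfect family. For $d=2$ we take $e_0=2$, since a general conic has normal bundle $\cO(2)^{\oplus n-1}$.

Attaching free lines shows that the general member of $\mathcal M_e$ is very free for $e\geq e_0$. The lines through a general point form a smooth complete intersection of dimension $n-d\geq1$, which is irreducible. Attaching lines one at a time and using Lemma~\ref{lemm:djs}, we see that $\ev_1$ has irreducible general fiber in every degree. As $X$ has Picard rank one, $\mathcal M_e$ is good for $e\geq e_0$.

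By flatness, each component of $\mathcal M_{e'}^{(1)}\times_X\mathcal M_{e''}^{(1)}$ dominates both factors. This gives condition (b). For each residue class modulo $e_0$, choose $e',e''\geq e_0$ with $e'$ odd and $e'+e''$ in that class, and put $M_0=\mathcal M_{e'}+\mathcal M_{e''}$. If $g=1$, then $n$ is even or $\iota$ is odd, so (a) holds. Theorem~\ref{theo:main}, applied to these finitely many $M_0$, proves the result.
\end{proof}

\subsection{Grassmannians}

\begin{coro}
Let $r\geq2$, and let $X$ be the Grassmannian $G(r,2r)$ or the Lagrangian Grassmannian $LG(r,2r)$. For $e\gg0$ and every $m\geq1$, the general fiber of $\overline M_{0,m}(X,e)\to X^m$ is nonempty and irreducible if its expected dimension is positive. If the expected dimension is zero, the monodromy group is the full symmetric group, provided that $r$ is even for $G(r,2r)$ and $r\not\equiv1\pmod4$ for $LG(r,2r)$.
\end{coro}

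\begin{proof}
The spaces $\overline M_{0,0}(X,e)$ are irreducible by \cite{KP01}, and (b) holds because all rational curves are free. The Stein factorization of $\ev_1$ is an equivariant cover of $X$, so it is \'etale and hence trivial. There is a curve of degree $r$ on which the tautological subbundle is $\cO(-1)^{\oplus r}$. On it $T_X$ is a sum of copies of $\cO(2)$, so the curves of degree $r$ form a perfect family. The dimension and index are $(r^2,2r)$ and $(r(r+1)/2,r+1)$ respectively, which gives (a) in the stated cases. We conclude as in the proof of Theorem~\ref{theo:hyp}.
\end{proof}

These varieties are rational over $\bQ$. In the cases with symmetric monodromy, Hilbert's irreducibility theorem therefore gives a Zariski dense set of $m$-tuples of rational points for which $\mathrm{Gal}(\overline{\bQ}/\bQ)$ induces every permutation of the rational curves of degree $e$ through them.

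\end{document}
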